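\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{sett}[thm]{Setup}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\reg}{\mathbf{reg}}
\newcommand{\Ack}{\operatorname{Ack}}
\newcommand{\full}{/\!\!/}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ {\bf [#1]}\ }
\title{The Optimal Sample Size for a Simple Regularization of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ishigami showed that a $k$-uniform hypergraph can be regularized by sampling a bounded, randomly chosen number of vertices. We determine how many vertices are needed. For counting error $\epsilon$, the answer is the $k$-th Ackermann function at $\Theta(\epsilon^{-1})$, $\Theta(\epsilon^{-1}\log\epsilon^{-1})$ or $\Theta(\epsilon^{-(\Delta-1)/2})$, according as the vertex degree $\Delta$ of the counted pattern is $2$, $3$ or at least $4$. We also give a rule that reads more from the same samples, and prove that it obeys the same sharp law with the codegree in place of the degree. For simplices and octahedra this gives height $\Theta(1/\epsilon)$ in every uniformity.
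\end{abstract}
\maketitle

\section{Introduction}
\subsection{Regularization by sampling}
Let $G$ be a colored $r$-partite hypergraph with edges of size at most $k$. Given samples $\vec\varphi=(\varphi_1,\dots,\varphi_{k-1})$ of its vertices, one obtains a hypergraph $G/\vec\varphi$ by recoloring each edge of size less than $k$ according to the way it is joined to the samples. The number $\reg_{k,h}$ measures the error in counting patterns with $h$ vertices in each part. Definitions are given in Section \ref{s:statement}.

\begin{thm}[Ishigami (2006) \cite{I}]\label{ishigami}
For all $r\ge k$, $h$, $b$ and $\epsilon>0$ there is a finitely supported distribution of sample sizes such that $\Ex\,\reg_{k,h}(G/\vec\varphi)\le\epsilon$ for every $b$-colored $G$.
\end{thm}

This contains a regularity lemma and its counting lemma, and it implies the multidimensional Szemer\'edi theorem. The proof in \cite{I} chooses the size of $\varphi_{k-1}$ among roughly $\epsilon^{-2\binom rkh^k}$ rapidly growing scales. This number is the \emph{height} of the resulting bound, that is, the argument of the Ackermann function.

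We find the optimal height up to a constant factor, for every uniformity and pattern size. We do the same for a second rule $G\full\vec\varphi$, which does better than any choice of sample sizes can do for the original one. Some cases of Theorem \ref{main} are the following.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
pattern & proof in \cite{I} & optimal for $G/\vec\varphi$ & optimal for $G\full\vec\varphi$\\ \hline
$r=k+1$, $h=1$, $k\ge4$ & $\epsilon^{-2(k+1)}$ & $\epsilon^{-(k-1)/2}$ & $\epsilon^{-1}$\\
$r=k\ge3$, $h=2$ & $\epsilon^{-2^{k+1}}$ & $\epsilon^{-(2^{k-1}-1)/2}$ & $\epsilon^{-1}$\\
$r=k$, $h\ge4$ & $\epsilon^{-2h^k}$ & $\epsilon^{-(h^{k-1}-1)/2}$ & $\epsilon^{-(h-1)/2}$
\end{tabular}
\end{center}

\subsection{A brief history of the bounds}
Gowers \cite{G97} proved that Szemer\'edi's regularity lemma requires tower-type bounds. Fox and Lov\'asz \cite{FL} showed that the tower height is $\Theta(\epsilon^{-2})$ when the error is the total cut-norm irregularity. The hypergraph regularity lemmas of R\"odl and his coauthors \cite{RS,NRS}, Gowers \cite{G07} and Tao \cite{Tao} have Ackermann-type bounds. Moshkovitz and Shapira \cite{MS} proved that the $k$-th Ackermann function is unavoidable, with height logarithmic in the inverse density.

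These lower bounds concern arbitrary partitions and errors of discrepancy type. They do not determine the height in Theorem \ref{ishigami}, even for the graph case treated in \cite{I2}. We know of no earlier improvement of that height.

\subsection{Differences from the previous arguments}
From \cite{I} we take the random choice of a scale and the telescoping of an energy over the scales. There the counting error is bounded by the square root of an energy increment, with a loss for each edge of the pattern. We bound it linearly in the increment of a convex potential adapted to the pattern. Potentials other than the square were used, for example, by Fox \cite{Fox}.

The main tool is Finner's inequality \cite{Fi}, whose use for subgraph counts is familiar from Lubetzky and Zhao \cite{LZ}. To apply it inside sparse cells, and with the codegree as exponent, we prove a finite form of the Aldous--Hoover representation (see \cite{Ka}) by an entropy argument of the kind used in \cite{RT}.

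The lower bound superposes structures at many scales, as in \cite{G97,FL,MS}. Our structures are cliques planted along a Reed--Solomon code. A sample that is large enough to resolve one of them exposes the next.

\section{Statement of the Main Theorem}\label{s:statement}
Apart from the rule $\full$, the notions below are those of \cite{I}, in lighter notation.

\begin{sett}
Fix $r\ge k\ge2$ and finite probability spaces $\Omega_1,\dots,\Omega_r$ with no null points. An \emph{edge} of index $I\subset[r]$ and size $|I|$ is an element $x\in\Omega_I=\prod_{i\in I}\Omega_i$. Its \emph{faces} are the restrictions $x_J$ with $\emptyset\ne J\subset I$. Unions $x\cup y$ are formed only for disjoint indices.
\end{sett}

\begin{df}[Graphs and complexes]
A \emph{$k$-bounded graph} $G$ consists of finite color sets $C_I(G)$ and maps $G:\Omega_I\to C_I(G)$, for $1\le|I|\le k$. It is \emph{$b$-colored} if every $|C_I(G)|\le b$. The \emph{total color} $G\ang x$ lists the colors of all faces of $x$, and the \emph{frame color} lists those of its proper faces. A \emph{cell} is the set of edges of one index with one frame color. If $\mathfrak c=G\ang x$, then $d(\mathfrak c)$ is the conditional probability of the color $G(x)$ in the cell of $x$.

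A \emph{$(j,h)$-complex} $S$ has at most $h$ vertices in each of $r$ parts, and a downward closed family of nonempty \emph{faces} covering them. Each face $e$ has at most $j$ vertices, from distinct parts, and carries a color of its index. It therefore has a total color $S\ang e$. A \emph{copy} of $S$ is a part-respecting map from its vertices to $\bigcup\Omega_i$ that preserves the colors of all faces. We write $\Prob[S]$ for the probability that a random map is a copy. A \emph{random copy} is a random map conditioned on this event.
\end{df}

\begin{df}[Regularity]
A \emph{$(j,h)$-error function} is a function $\delta\ge0$ on the total colors of size at most $j$ occurring in $G$ such that
\begin{equation}\label{count}
\prod_{e\in S}\max\{0,(d-\delta)(S\ang e)\}\le\Prob[S]\le\prod_{e\in S}\min\{1,(d+\delta)(S\ang e)\}
\end{equation}
for every $(j,h)$-complex $S$ whose total colors occur in $G$. Let $\reg_{j,h}(G)$ be the least $\epsilon$ for which some such $\delta$ satisfies
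\begin{equation}\label{avg}
\Ex_{x\in\Omega_I}\delta(G\ang x)\le\epsilon/|C_I(G)|\qquad(1\le|I|\le j).
\end{equation}
\end{df}

\begin{df}[Regularization]
A \emph{sample} $\varphi$ of size $m$ consists of $m$ independent random vertices from each $\Omega_i$. For $i<t\le k$, the graph $G/^{i,t}\varphi$ is obtained by recoloring every edge $x$ of size at most $i$ with the vector
\[
\bigl(G(x\cup y): y\subset\varphi,\ |x\cup y|\le t\bigr).
\]
Here $y=\emptyset$ is included, the entries are indexed by positions in the sample, and the new color set is the corresponding product. Given independent samples $\varphi_i$ of sizes $m_i$, apply these operations for $i=k-1,\dots,1$ in turn, using $\varphi_i$ at stage $i$. \emph{Ishigami's rule} takes $t=i+1$ and produces $G/\vec\varphi$. The \emph{full rule} takes $t=k$ and produces $G\full\vec\varphi$.
\end{df}

Put $\psi_i=\varphi_i\cup\dots\cup\varphi_{k-1}$. Under the full rule, the color of an edge $x$ of size $i<k$ lists $G(x\cup y)$ for all $y\subset\psi_i$. Under Ishigami's rule it lists some of these values, and every $k$-edge listed contains a vertex of $\varphi_{k-1}$. The rules coincide for $k=2$.

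\begin{df}[Schedules]
The level-$1$ schedule is empty and has length $0$. A \emph{level-$j$ schedule with $\tilde n$ scales} consists of integers $a_0<\dots<a_{\tilde n}$ and level-$(j-1)$ schedules $\Sigma_0,\dots,\Sigma_{\tilde n-1}$ such that
\[
a_n^+:=a_n+\operatorname{length}(\Sigma_n)\le a_{n+1}.
\]
Its \emph{length} is $a_{\tilde n}$. To run it, choose $n\in[0,\tilde n-1]$ uniformly, put $m_{j-1}=a_n$, and run $\Sigma_n$ to obtain $m_{j-2},\dots,m_1$. The sum of the sizes is at most the length.
\end{df}

Let $\Ack_1(n)=2^n$, and let $\Ack_{j+1}(n)$ be the $\lfloor n\rfloor$-th iterate of $\Ack_j$ applied to $1$. Put
\[
N_2(\epsilon)=\epsilon^{-1},\qquad N_3(\epsilon)=\epsilon^{-1}\log\epsilon^{-1},\qquad N_\Delta(\epsilon)=\epsilon^{-(\Delta-1)/2}\quad(\Delta\ge4).
\]

\begin{thm}[Main Theorem]\label{main}
Let $r\ge k\ge2$, $h\ge1$ and $b\ge2$, with $(r,h)\ne(k,1)$. Take either
\[
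G^*=G/\vec\varphi,\quad\Delta=\tbinom{r-1}{k-1}h^{k-1},\qquad\text{or}\qquad G^*=G\full\vec\varphi,\quad\Delta=(r-k+1)h.
\]
There are $c,C>0$, depending only on $r,k,h,b$, such that the following hold for all sufficiently small $\epsilon$.
\begin{enumerate}
\item[(a)] There is a level-$k$ schedule with at most $CN_\Delta(\epsilon)$ scales and length at most $\Ack_k(CN_\Delta(\epsilon))$ such that $\Ex\,\reg_{k,h}(G^*)\le\epsilon$ for every $b$-colored $k$-bounded graph $G$.
\item[(b)] There is a graph $G$, with two colors on $k$-edges and one on smaller edges, such that $\Ex_{\vec\varphi}\,\reg_{k,h}(G^*)>\epsilon$ whenever
$m_1+\dots+m_{k-1}\le\Ack_k(cN_\Delta(\epsilon))$.
\end{enumerate}
\end{thm}

The sizes in (a) are chosen without seeing $G$, while (b) applies even if they depend on $G$. In the excluded case a complex has at most one $k$-face.

\section{Proof of the Upper Bound}
\subsection{Three lemmas and their proofs}
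We call a quantity \emph{elementary} in $x$ if it is bounded by a tower of exponentials with $x$ on top and height depending only on $r$.

\begin{fact}[Finner \cite{Fi}]\label{finner}
Let $g_e$ be nonnegative functions of finitely many independent random variables. If each variable is used by at most $\Delta$ of the functions, then $\Ex\prod g_e\le\prod\|g_e\|_\Delta$.
\end{fact}

\begin{lemma}[H\"older's inequality for arrays]\label{array}
Let $1\le s\le j\le r$. Let $E$ be a family of $j$-subsets of $V$ such that each $s$-set lies in at most $\Delta$ members. For $\rho>0$ there are $\beta>0$ and $t$, with $1/\beta$ and $t$ elementary in $|V|+\Delta+1/\rho$, for which the following holds.

Let $\xi_a\in[0,1]$ be random variables indexed by the subsets $a\subset V\times[t]$ that project bijectively onto members of $E$. Suppose that their joint law is invariant under permutations of each fiber $\{v\}\times[t]$. Identify $V$ with $V\times\{1\}$. Suppose that for each $e\in E$ there is $w_e\in[0,1]$ with
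\begin{equation}\label{far}
|\Ex[(\xi_e^\Delta-w_e)\,\Xi]|\le\beta
\end{equation}
for all $[-1,1]$-valued functions $\Xi$ of $(\xi_a:|a\cap e|<s)$. Then
$\Ex\prod_{e\in E}\xi_e\le\prod_{e\in E}w_e^{1/\Delta}+\rho$.
\end{lemma}
\begin{proof}
{[Tools: Fact \ref{finner}, Pinsker's inequality]}
Round each $\xi_a$ down to a multiple of $\beta$. Then \eqref{far} holds with $(\Delta+1)\beta$, and $\Ex\prod\xi_e$ changes by at most $|E|\beta$.

Take disjoint sets $Y_0,\dots,Y_{j-1}\subset[2,t-1]$ of sizes $n_0,\dots,n_{j-1}$. Put $A_i=V\times(Y_i\cup\dots\cup Y_{j-1})$ and $A_j=\emptyset$. For $J\subset V$ with $|J|\le j$, let
\[
Z_J=(\xi_a:a\cap V=J,\ a\setminus J\subset A_{|J|}).
\]
Thus $Z_e=\xi_e$. Let $Z_{\partial J}=(Z_K)_{K\subsetneq J}$, and let $Z_J^-$ consist of all $Z_K$ with $|K|\le|J|$ and $K\ne J$.

Fix $J\ne\emptyset$. Regard the entropy $H(Z_J\mid Z_{\partial J})$ as a function $H_J(n)$ of $n=n_{|J|-1}$, on which $Z_J$ does not depend. Add the label $t$ to $Y_{|J|-1}$, and exchange $(v,1)$ with $(v,t)$ for every $v\notin J$. This symmetry fixes $Z_J$. It sends each entry of a member $Z_K$ of $Z_J^-$ to an entry of the enlarged $Z_{K\cap J}$, and $K\cap J\subsetneq J$. Hence the conditional mutual information satisfies
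\[
I(Z_J;Z_J^-\mid Z_{\partial J})\le H_J(n)-H_J(n+1).
\]
Choose each $n_i$ uniformly from $[0,L_i-1]$. The right side has mean at most $\max H(Z_J)/L_{|J|-1}$, and $H(Z_J)$ is bounded in terms of $\beta,|V|,L_{|J|},\dots,L_{j-1}$. Choosing $L_{j-1},\dots,L_0$ in this order, and then $t$, we obtain sizes $n_i$ for which these informations sum to at most $\beta^2$.

Generate $(\tilde Z_J)$ in order of increasing $|J|$. Draw $\tilde Z_J$ from the conditional law of $Z_J$ given $Z_{\partial J}=\tilde Z_{\partial J}$ (arbitrarily if this is a null event), using an independent random variable $U_J$. By the chain rule, the relative entropy of $Z$ with respect to $\tilde Z$ is at most $\beta^2$. So their total variation distance is at most $\beta$.

Condition on $\tilde Z_{<s}=(\tilde Z_J)_{|J|<s}$. Then $\tilde Z_e$ depends only on the $U_J$ with $J\subset e$ and $|J|\ge s$. Fact \ref{finner} gives
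\[
\Ex\prod\tilde Z_e\le\Ex\prod W_e^{1/\Delta},\qquad W_e:=\Ex[\tilde Z_e^\Delta\mid\tilde Z_{<s}].
\]
The sign of $W_e-w_e$, evaluated at $Z_{<s}$, is an admissible $\Xi$ in \eqref{far}. Hence $\Ex|W_e-w_e|\le(\Delta+3)\beta$. The total error is at most $(|E|+1)\beta+|E|((\Delta+3)\beta)^{1/\Delta}$, which is at most $\rho$ for a suitable $\beta$.
\end{proof}

\begin{lemma}[Counting implies mixing]\label{mix}
Let $T$ be a $(j,h'/2)$-complex. Suppose that every $(j,h')$-complex using only the total colors of $T$ satisfies \eqref{count} with $\delta=\gamma d$, where $\gamma<1$. Split the vertices of $T$ into $A$ and $B$. Let $X,Y_A,Y_B$ be random copies of $T$ and of the induced complexes $T[A],T[B]$. If $|u|,|v|\le1$, then
\[
|\Ex\, u(X_A)v(X_B)-\Ex\, u(Y_A)\,\Ex\, v(Y_B)|=O\bigl(((h'+1)^r\gamma)^{1/4}\bigr).
\]
\end{lemma}
\begin{proof}
{[Tool: Cauchy--Schwarz]}
We may assume that $\gamma'=(h'+1)^r\gamma$ is small. Let $\chi(x,y)$ indicate that all faces meeting both $A$ and $B$ have the right colors. Let $\lambda$ be the product of their densities, and put $g=\chi/\lambda-1$. For independent $x,x'\sim Y_A$ and $y,y'\sim Y_B$, expand
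\[
\Ex\,g(x,y)g(x',y)g(x,y')g(x',y').
\]
By hypothesis this is an alternating sum of sixteen terms equal to $1+O(\gamma')$, so it is $O(\gamma')$. Two applications of Cauchy--Schwarz give $\Ex\,u(x)v(y)g(x,y)=O(\gamma'^{1/4})$, and in particular $\Ex g=O(\gamma'^{1/4})$. The law of $X$ has density $(1+g)/(1+\Ex g)$ with respect to that of $(x,y)$.
\end{proof}

\begin{lemma}[The potential]\label{pot}
For $\Delta\ge2$ an integer and $0<\tau\le1$, put
\[
\omega(x)=(x+\tau)^{2-\Delta},\qquad\Psi(x)=x^2+\int_x^1\omega(y)\,dy.
\]
Then $\Psi$ is convex. There is $K_\Delta=2^{O(\Delta)}$ such that every random variable $f\in[0,1]$ with mean $d$ and variance $v$ satisfies
\[
v+d(\|f\|_\Delta-d)\le\tau^2+K_\Delta\bigl(\Ex\Psi(f)-\Psi(d)\bigr).
\]
\end{lemma}
\begin{proof}
Convexity holds because $\omega$ is nonincreasing. Let $\tau'=\tau$ if $d<\tau$ and $\tau'=0$ otherwise. Put $A=d+\tau'$, so that $A\ge\max\{d,(d+\tau)/2\}$. Taylor's theorem gives $\Ex(f+\tau')^\Delta\le A^\Delta+\Delta^22^\Delta v$, whence $\|f\|_\Delta\le A+\Delta^22^\Delta vA^{1-\Delta}$. Therefore
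\[
v+d(\|f\|_\Delta-d)\le\tau^2+2^{O(\Delta)}v\,\omega(d).
\]
It remains to take expectations in
\[
\Psi(x)-\Psi(d)-\Psi'(d)(x-d)=(x-d)^2+\int_d^x(\omega(d)-\omega(y))\,dy\ge\tfrac14\omega(d)(x-d)^2.
\]
This inequality is clear for $\Delta=2$. For $\Delta\ge3$ it follows from
$|1-\omega(y)/\omega(d)|\ge|1-\frac{d+\tau}{y+\tau}|\ge|y-d|/2$.
\end{proof}

\subsection{The body of the proof}
Fix one of the two rules. Let $B_i=\max_{|I|\ge i}|C_I|$ and $\kappa_j=2^{k-j+1}-1$. Define $\reg'_{j,h}$ by replacing the right side of \eqref{avg} with $\epsilon B_{|I|}^{-\kappa_j}$. Then $\reg_{k,h}\le\reg'_{k,h}$. We prove the following by induction on $j$.

\smallskip\noindent
{\bf Claim.} \emph{For all $b,h$ and $0<\epsilon<1$ there is a level-$j$ schedule such that, for every $b$-colored $k$-bounded $G$, the graph $G^*$ obtained by stages $j-1,\dots,1$ satisfies $\Ex\,\reg'_{j,h}(G^*)\le\epsilon$. Its length is at most $\Ack_j$ of a quantity elementary in $x_0=b+h+\lceil1/\epsilon\rceil$.}
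\smallskip

For $j=1$ take $\delta=0$. For $j\ge2$ we treat two cases together.
\begin{itemize}
\item The \emph{degree case}: $s=1$ and $\Delta=\max\{2,\binom{r-1}{j-1}h^{j-1}\}$. This proves the Claim, and also (a) for Ishigami's rule.
\item The \emph{codegree case}: the rule is full, $j=k\ge3$, $s=k-1$ and $\Delta=(r-k+1)h\ge2$. This proves the rest of (a).
\end{itemize}

\step{Choice of the schedule}
Put $\kappa=\kappa_j$, $\nu=\binom rjh^j$, $K_0=2^\nu+1$ and $K=\nu K_0$. With $C_r$ a large constant depending on $r$, let
\[
\tau^2=\epsilon/(2C_rKb^{\kappa+1}),\qquad\rho=\tau^{2\nu}/3.
\]
Take $t$ and $\beta\le\rho\tau^4/(2K)$ for which Lemma \ref{array} holds whenever $|V|\le rh$. Put $h'=2ht$. Take $\gamma\le\tau^2$ for which the error in Lemma \ref{mix} is at most $\beta/3$. Let $B(z)$ be an elementary bound for the number of colors of $G^*$ when the sample sizes sum to at most $z$, and put
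\[
\pi(z)=\Bigl(\frac{\gamma}{2B(z)^{\kappa+1}}\Bigr)^{(h'+1)^r},\qquad
L(z)=\Bigl\lceil\frac{3\nu2^rb}{\beta\gamma\pi(z)}\Bigr\rceil^2.
\]
Let $a_0=1$. Given $a_n$, let $\Sigma_n$ be the level-$(j-1)$ schedule for pattern size $h'$, error $\gamma^4$, and the number of colors present after stage $j-1$ with sample size $a_n$. We require only
\begin{equation}\label{sched}
a_{n+1}\ge a_n^++2h'L(a_n^+),\qquad\tilde n\ge K_\Delta\tau^{-2}\max\Psi.
\end{equation}
In particular, the gaps and the number of scales may be increased freely.

In the codegree case we use this freedom for $\Sigma_n$, which comes from the degree case at level $k-1$. Write $\bar a_0,\dots,\bar a_{\bar n}$ for its integers. We require also
\begin{equation}\label{inner}
\bar a_{i+1}\ge\bar a_i^++2h'L(a_n+\bar a_i^+),\qquad\bar n\ge9\Delta^2(3b/\beta\tau^2)^4.
\end{equation}
Take the least values allowed. By induction, $a_{n+1}+x_0$ is bounded by $O_r(1)$ iterations of $\Ack_{j-1}$ applied to $a_n+x_0$. This remains true under \eqref{inner}, whose requirements are elementary. Hence
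\[
a_{\tilde n}\le\Ack_j(O_r(\tilde n)+x_0).
\]
The number $\tilde n$ is elementary in $x_0$. For fixed $b$ and $h$,
\[
\tilde n=O\Bigl(\tau^{-2}\int_0^1(x+\tau)^{2-\Delta}dx\Bigr)=O(N_\Delta(\epsilon)).
\]
This gives all the asserted bounds on the schedule.

\step{Fine densities}
Take an infinite sequence of independent random vertices in each part, and let $\sigma(m)$ consist of the first $m$ of each. Run the schedule, and cut out $\varphi_{j-1},\dots,\varphi_1$ as consecutive blocks. Let $n$ be the chosen scale. In the codegree case, let $i$ be the scale chosen by $\Sigma_n$. All samples lie in $\sigma(z)$, where $z=a_n^+$ in the degree case and $z=a_n+\bar a_i^+$ in the codegree case. Write $\pi=\pi(z)$ and $L=L(z)$.

We identify partitions with $\sigma$-algebras. For $|I|=j$, let $\cF$ be the partition of $\Omega_I$ into the cells of $G^*$. Let $\cR(m)$ be its partition into cells after applying only stage $j-1$ to $G$, with sample $\sigma(m)$. Then $\cR(m)$ increases with $m$, and
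\[
\cR(a_n)\subset\cF\subset\cR(z).
\]
Let $1_c$ be the indicator of $c\in C_I(G)$. The average $L^1$ norm of $L$ consecutive increments of a $[0,1]$-valued martingale is at most $L^{-1/2}$. So there is $z_1\in[z,z+h'L]$, not depending on $\sigma$, such that $f_c:=\Ex[1_c\mid\cR(z_1)]$ and
\[
\theta_1:=\sum_{I,c}\Ex\Bigl[\bigl\|\Ex[1_c\mid\cR(z_1+h')]-f_c\bigr\|_1\Bigm|\sigma(z_1)\Bigr]
\]
satisfy $\Ex\theta_1\le2^rbL^{-1/2}$. Put $w_c=\Ex[f_c^\Delta\mid\cF]$.

\step{Stability in the codegree case}
For $m\ge a_n$, let $\cQ(m)$ be generated by $\cR(a_n)$ and all values $G(x_J\cup y)$ with $1\le|J|\le k-2$ and $y\subset\sigma(m)$. Put $\cQ_i=\cQ(a_n+\bar a_i)$. Because the rule is full,
\[
\cQ_i\subset\cF\subset\cQ(z).
\]
As before, there is $z_2\in[z_1,z_1+h'L]$ such that $W_c:=\Ex[f_c^\Delta\mid\cQ(z_2)]$ and
\[
\theta_2:=\sum_{I,c}\Ex\Bigl[\bigl\|\Ex[f_c^\Delta\mid\cQ(z_2+h')]-W_c\bigr\|_1\Bigm|\sigma(z_2)\Bigr]
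\]
satisfy $\Ex\theta_2\le2^rbL^{-1/2}$. By \eqref{inner}, $\cQ(z_2)\subset\cQ_{i+1}$.

Fix $n,\sigma,c$, and write $f^{(i)}$ for the function $f_c$ belonging to $i$, with $f^{(\bar n)}=f^{(\bar n-1)}$. These functions form a martingale. Put $y_i=\|\Ex[(f^{(i)})^\Delta\mid\cQ_i]\|_2^2$. Then
\[
\|W_c-w_c\|_2^2\le\|\Ex[(f^{(i)})^\Delta\mid\cQ_{i+1}]\|_2^2-y_i\le y_{i+1}-y_i+2\Delta\|f^{(i+1)}-f^{(i)}\|_1.
\]
The average of the right side over $i$ is at most $3\Delta\bar n^{-1/2}$. Call the total color with cell $F$ and top color $c$ \emph{unstable} if $\Ex[|W_c-w_c|\mid F]>\beta/3$. By Markov's inequality and \eqref{inner}, the expected measure of the unstable edges of each index is at most $\tau^2$.

In the degree case put $\theta_2=0$ and call no color unstable.

\step{The error function}
Say that the outcome is \emph{successful} if
\[
\reg'_{j-1,h'}(G^*)\le\gamma^3\qquad\text{and}\qquad\theta_1,\theta_2\le\beta\pi/(3\nu).
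\]
This fails with probability at most $3\gamma$. For every outcome, setting $\delta=1$ in size $j$ shows that
\begin{equation}\label{crude}
\reg'_{j,h}(G^*)\le\reg'_{j-1,h'}(G^*)+b^\kappa.
\end{equation}
Assume success, and let $\delta_0$ witness the first condition. Call a total color of size at most $j$ \emph{bad} if it is unstable, or if one of its faces of some size $l<j$ has
\[
d<\gamma B_l^{-\kappa-1}\qquad\text{or}\qquad\delta_0>\gamma^2B_l^{-\kappa-1}.
\]
Since $\kappa_{j-1}=2\kappa+1$, each of these two events has probability at most $\gamma B_l^{-\kappa}$ for a random face. A $(j-1,h')$-complex with no bad color has $\delta_0\le\gamma d$ on all faces, and has probability at least $\pi$. In particular, Lemma \ref{mix} applies to $(j-1,ht)$-complexes with no bad color.

Put $\delta=1$ on bad colors, and $\delta=\delta_0$ on the other colors of size less than $j$. A remaining total color has size $j$, a cell $F$ and a top color $c$. Its density is $d=\Ex[f_c\mid F]$. With $v=\operatorname{Var}(f_c\mid F)$, define
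\begin{equation}\label{delta}
\delta=\tau^2+Kv/d+(w_c^{1/\Delta}-d),
\end{equation}
where $w_c$ is evaluated on $F$. The last term is nonnegative by Jensen's inequality.

\step{Verification of the counting inequalities}
Let $S$ be a $(j,h)$-complex. The lower bound in \eqref{count} is trivial if some face has $\delta\ge d$. For the upper bound we may delete all bad faces, which form an upward closed family, and all $j$-faces with $d+\delta\ge1$. So assume that $S$ has no bad face.

Let $E$ be the set of $j$-faces, which we may assume nonempty, and let $S^-$ be the rest of $S$. Write $f_e,d_e,v_e,w_e,\delta_e$ for the quantities belonging to $e\in E$. Since $S^-$ satisfies \eqref{count}, it suffices to bound $\Prob[S]/\Prob[S^-]$.

Replace the indicators of the $j$-faces by the functions $f_e$, one at a time. When treating $e$, fix the images of the vertices outside $e$ and regard them as the next vertices of the sample. The product of all other factors is then $\cR(z_1+h')$-measurable in $x_e$. Each replacement therefore costs at most $\theta_1$, and
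\begin{equation}\label{replace}
\Bigl|\frac{\Prob[S]}{\Prob[S^-]}-\Ex\prod_{e\in E}f_e(Y_e)\Bigr|\le\beta/3,
\end{equation}
where $Y$ is a random copy of $S^-$.

\emph{The upper bound.} Let $T$ be the blow-up of $S^-$ in which each vertex is replaced by $t$ vertices. Let $X$ be a random copy of $T$, and put $\xi_a=f_e(X_a)$ when $a$ projects onto $e$. We check \eqref{far}. For $s=1$ it follows from Lemma \ref{mix} with $A=e$.

In the codegree case write $f_e^\Delta-w_e=(f_e^\Delta-W_e)+(W_e-w_e)$. Every face of $T$ not contained in $e$ meets $e$ in at most $k-2$ vertices, and so does every set $a$ on which $\Xi$ depends. Fix the images of the vertices outside $e$ and regard them as the next sampled vertices. Then $\Xi$ times the indicator of being a copy of $T$ is $\cQ(z_2+h')$-measurable in $x_e$. So the first term contributes at most $\theta_2/\pi\le\beta/3$. The second contributes at most $\Ex|W_e(X_e)-w_e|\le2\beta/3$, by Lemma \ref{mix} and stability.

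Now Lemma \ref{array}, Lemma \ref{mix} with $T[A]=S^-$, and \eqref{replace} give
\[
\frac{\Prob[S]}{\Prob[S^-]}\le\prod_{e\in E}w_e^{1/\Delta}+\tau^{2\nu}\le\prod_{e\in E}(w_e^{1/\Delta}+\tau^2)\le\prod_{e\in E}(d_e+\delta_e).
\]

\emph{The lower bound.} Here $d_e>\delta_e\ge\tau^2$. For numbers $g_e\ge-1$,
\[
\prod_{e\in E}(1+g_e)\ge1+\sum_{e\in E}(g_e-K_0g_e^2).
\]
To see this, replace $g_e$ by $\min\{g_e,1\}\ge g_e-g_e^2$ and expand. Apply the inequality with $g_e=f_e(Y_e)/d_e-1$, so that $|g_e|\le\tau^{-2}$. By Lemma \ref{mix}, replacing each $Y_e$ by a random point of its cell changes the mean of the right side by at most $2K\beta\tau^{-4}\le\rho$. Hence
\begin{align*}
\frac{\Prob[S]}{\Prob[S^-]}&\ge\Bigl(1-K\max_{e\in E}\frac{v_e}{d_e^2}\Bigr)\prod_{e\in E}d_e-\tau^{2\nu}\\
&\ge\prod_{e\in E}(d_e-Kv_e/d_e)-\tau^{2\nu}\ge\prod_{e\in E}(d_e-\delta_e).
\end{align*}
Thus $\delta$ is a $(j,h)$-error function.

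\step{The average error}
For $|I|<j$, the mean of $\delta$ on $\Omega_I$ is at most $(\gamma^3+2^{j+1}\gamma)B_{|I|}^{-\kappa}$. For $|I|=j$, the bad colors contribute at most $2^{j+1}\gamma+\tau^2$ in expectation. A color in \eqref{delta} has probability $\Prob[F]\,d$. By Lemma \ref{pot}, these colors contribute at most
\[
2bK\tau^2+KK_\Delta\sum_c\bigl(\Ex_x\Psi(f_c)-\Ex_x\Psi(\Ex[1_c\mid\cF])\bigr).
\]
In both cases $\cR(a_n)\subset\cF\subset\cR(z_1)\subset\cR(a_{n+1})$. By Jensen's inequality, each summand is at most
\[
\Ex_x\Psi(\Ex[1_c\mid\cR(a_{n+1})])-\Ex_x\Psi(\Ex[1_c\mid\cR(a_n)]).
\]
These differences are nonnegative and telescope, so their average over $n$ is at most $\max\Psi/\tilde n$. Using \eqref{crude} on the unsuccessful outcomes, we obtain
\[
\Ex\,\reg'_{j,h}(G^*)\le C_rKb^{\kappa+1}\bigl(\tau^2+K_\Delta\max\Psi/\tilde n\bigr)\le\epsilon
\]
by \eqref{sched}. This proves the Claim and Theorem \ref{main}(a).\qed

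\section{Proof of the Lower Bound}
Put $s=1$ for Ishigami's rule and $s=k-1$ for the full rule. With $\nu=\binom rkh^k$, double counting gives
\begin{equation}\label{double}
\tbinom rsh^s\Delta=\tbinom ks\nu.
\end{equation}
Throughout, $o(1)$ refers to $\epsilon\to0$. For a function $g$ of $i$ variables, the box norm is defined by
$\|g\|_\square^{2^i}=\Ex\prod_{w\in\{0,1\}^i}g(x_1^{w_1},\dots,x_i^{w_i})$.
We use the standard consequence of Cauchy--Schwarz (see \cite{G07}) that
\begin{equation}\label{box}
|\Ex\,g\,g_1\cdots g_i|\le\|g\|_\square
\end{equation}
whenever $|g_l|\le1$ and $g_l$ does not depend on the $l$-th variable.

\subsection{The construction}
\step{Densities and scales}
Put
\[
a=2^{-10},\quad K_1=2^{r+4},\quad K_2=4\cdot3^{(h+1)^r}K_1,\quad\Lambda=2^{r+4}a^{-k},\quad\zeta=\epsilon^{1/(3k)}.
\]
Starting from $\rho_1=K_2^{-\Delta}/10$, define
\[
\eta_u=(K_2\rho_u)^\Delta,\qquad p_u=\min\{1,\Lambda\epsilon/\rho_u^2\},\qquad\rho_{u+1}=\rho_u-p_u\eta_u.
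\]
Then $\eta_u\le\rho_u/10$, and $\rho_u$ decreases to $0$. As long as $\rho_u^2\ge\Lambda\epsilon$, we have
$\int_{\rho_{u+1}}^{\rho_u}x^{2-\Delta}dx\le(2K_2)^\Delta\Lambda\epsilon$.
The integral from $\sqrt{\Lambda\epsilon}$ to $\rho_1$ has order $\epsilon N_\Delta(\epsilon)$. So, for a small constant $c$ and $n=\lfloor cN_\Delta(\epsilon)\rfloor$,
\begin{equation}\label{cost}
p_u\rho_u^2=\Lambda\epsilon\qquad(u\le2n).
\end{equation}
In particular $p_u\ge\epsilon$ and $\rho_u\ge\sqrt\epsilon$ in this range.

For $2\le j\le k$ put $\ell_{j,1}=\lfloor\zeta^{-1/3}\rfloor$, and let
\[
\ell_{2,u+1}=\lfloor2^{\ell_{2,u}/6}\rfloor,\qquad\ell_{j,u+1}=\Ack_{j-1}(\ell_{j,u})\quad(j\ge3).
\]
Two steps dominate one application of $\Ack_{j-1}$, so
\begin{equation}\label{growth}
\ell_{j,2u+1}\ge\Ack_j(u).
\end{equation}
Fix $u^*\ge\Ack_k(n)+2n+2$ with $\rho_{u^*}\le\epsilon$. Let $L=\max_j\ell_{j,u^*+2}$ and $U=\{0,1\}^L$.

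\step{Layers}
For $2\le j\le k$ and $1\le u\le u^*$ we define a random set $\Gamma_{j,u}$ of $j$-edges on $r$ copies of $U$. Its parameters are $\ell=\ell_{j,u}$, $\ell'=\ell_{j,u+2}$ and
\[
(s',p,\alpha)=\begin{cases}(j-1,\ 1,\ 1/2)&(j<k),\\ (s,\ p_u,\ \eta_u^{1/\binom ks})&(j=k).\end{cases}
\]
Identify $\{0,1\}^\ell$ with a field, and fix distinct elements $z_1,\dots,z_r$. A polynomial $P$ of degree less than $j$ defines a \emph{box}, whose $i$-th side consists of the strings with prefix $P(z_i)$. By interpolation, every $j$-edge lies in exactly one box.

Make each box \emph{active} with probability $p$. For each box and each index $J$ of size $s'$, \emph{mark} each $J$-tuple of $\ell'$-bit strings with probability $\alpha$. An $s'$-edge is marked for that box if its tuple of prefixes is. All choices, in all layers, are independent. A $j$-edge belongs to $\Gamma_{j,u}$ if its box is active and all its $s'$-faces are marked for that box. Let $\Gamma_{j,u}=\emptyset$ for other values of $u$.

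\step{The graph}
Each $\Omega_i$ consists of
\begin{itemize}
\item the \emph{ordinary} vertices $U$, uniformly weighted, with total probability $a$;
\item the \emph{labels} $t=0,\dots,L$, with probabilities $a/(t+1)^2$;
\item a vertex $\diamond$ of probability $\zeta$;
\item a vertex $\circ$ with the remaining probability, which is at least $1-4a$.
\end{itemize}
A $k$-edge containing $\diamond$ or $\circ$ is black if and only if all its vertices are $\diamond$. For any other $k$-edge, let $x$ be its ordinary part, let $j=|x|$, and let $t$ be its largest label if there is one. The edge is black in the following cases, and white otherwise:
\begin{itemize}
\item $j=1$, and either $t=0$ or the $t$-th bit of $x$ is $1$;
\item $2\le j<k$ and $x\in\Gamma_{j,t}$;
\item $j=k$ and $x\in\bigcup_u\Gamma_{k,u}$.
\end{itemize}

\begin{lemma}\label{layers}
With probability $1-o(1)$ the following hold for all $u\le2n$ and $|I|=k$. Here $x\in U^r$ is a uniform point of a uniform active box of $\Gamma_{k,u}$.
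\begin{enumerate}
\item[(i)] At least a fraction $2p_u/3$ of the boxes are active. For $|J|<k$, the law of $x_J$ is at most twice the uniform law.
\item[(ii)] $\Prob[x_I\in\bigcup_{v\le u-2}\Gamma_{k,v}]\le2\rho_1$ and $\Prob[x_I\in\bigcup_{v\ge u-1}\Gamma_{k,v}]\le2\rho_u$.
\item[(iii)] On $U^I$, the indicator of $\bigcup_{v\ge u+2}\Gamma_{k,v}$ differs from a constant $\lambda\ge0.7\rho_u$ by at most $2^{-\ell_{k,u+2}/2^{k+1}}$ in box norm.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $(k-1)$-tuple of prefixes lies in $q=2^{\ell_{k,u}}$ boxes. By Chernoff's inequality, between $2p_uq/3$ and $4p_uq/3$ of them are active, simultaneously for all tuples. This gives (i).

For (ii), consider the fraction of $U^I$ lying both in an active box and in the union concerned. Its mean is at most $p_u\rho_1$ in the first case, and at most $p_u(\eta_u+\rho_u/0.9)\le1.25p_u\rho_u$ in the second. Edges with different tuples of $\ell_{k,1}$-bit prefixes behave independently, so the variance is at most $2^{-\ell_{k,1}}$. Apply Chebyshev's inequality and (i).

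For (iii), let $\lambda=1-\prod_{v=u+2}^{u^*}(1-p_v\eta_v)$. Since $\sum_{v=u+2}^{u^*}p_v\eta_v\ge0.81\rho_u-\epsilon$, we have $\lambda\ge0.7\rho_u$. The $2^k$ corners in the box norm behave independently unless the two vertices in some coordinate share their first $\ell_{k,u+2}$ bits. So the $2^k$-th power of the norm has mean at most $k2^{-\ell_{k,u+2}}$. Apply Markov's inequality.

All failure probabilities are smaller than any power of $\epsilon$, and $n=\epsilon^{-O(1)}$.
\end{proof}

\subsection{Every small sample fails}
Let $\mu_i=m_i+\dots+m_{k-1}$ be the size of $\psi_i$, and suppose that $M:=\mu_1\le\Ack_k(n)$. Under either rule, every $k$-edge listed in the color of a smaller edge meets $\psi_{k-s}$.

\step{Very small samples}
Suppose that $\mu_{k-s}\le1/\zeta$. We count complexes generated by two black $k$-faces that share $k-1$ vertices. Such complexes exist because $(r,h)\ne(k,1)$.

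If $\mu_{k-s}=0$, each index has only one cell, with black density between $a^k$ and $(4a)^k$. Taking one shared vertex ordinary and all others equal to the label $0$ shows that the complex has probability at least $a^{k+1}$. So one of its two faces has $\delta\ge a^{(k+1)/2}-(4a)^k\ge a^k$, and $\reg_{k,h}(G^*)\ge a^{2k}$.

Otherwise, with probability at least $(a/4)^r$, the sample $\psi_{k-s}$ contains the label $0$ in each part and contains no $\diamond$. All edges in $\{\diamond,\circ\}^I$ then lie in one cell, which involves no ordinary vertex. Its black edges have probability $\zeta^k$ and relative density at most $(2\zeta)^k$. The complex colored like the all-$\diamond$ edges has probability at least $\zeta^{k+1}$. So one of its two faces has $\delta\ge\zeta^{(k+1)/2}-(2\zeta)^k\ge\zeta^k$, and $\reg_{k,h}(G^*)\ge\zeta^{2k}=\epsilon^{2/3}$.

In both cases the conclusion of (b) holds for any choice of the layers. From now on assume $\mu_{k-s}>1/\zeta$.

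\step{What the sample reveals}
With probability $1-o(1)$:
\begin{equation}\label{labels}
\text{if }\mu_i>1/\zeta,\text{ then each part of }\psi_i\text{ contains all labels }t\le\mu_i^{1/3}.
\end{equation}
For such $i$ and $t$, the color of an $i$-edge $x$ then lists $G(x\cup y)$, where $y$ consists of the label $t$ and $k-i-1$ labels $0$. This is clear for the full rule. For Ishigami's rule, take the zeros from $\varphi_{k-1}$, and adjoin $t$ at the stage whose sample contains it. Thus the color of a vertex determines whether it is ordinary and, if so, its first $\lfloor M^{1/3}\rfloor$ bits. For $i\ge2$, the color of an ordinary $i$-edge determines whether it lies in $\Gamma_{i,t}$.

Let $u_j$ be the largest $u$ with $\ell_{j,u}\le M^{1/3}$. Choose the largest $j\in[2,k]$ such that
\begin{equation}\label{critical}
\mu_{j-1}\le2^{\ell_{j,u_j}/2}.
\end{equation}
The value $j=2$ qualifies, by the maximality of $u_2$. Put $u=u_j$, and let $\ell,\ell',s',\alpha$ be the parameters of $\Gamma_{j,u}$.

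If $j=k$, then $u\le2n$ by \eqref{growth}. If $j<k$, put $l=\ell_{j+1,u_{j+1}}$. Then $\mu_j>2^{l/2}>1/\zeta$ and $M^{1/3}<\Ack_j(l)$. So \eqref{growth} gives $u\le2l\le\mu_j^{1/3}$. Under \eqref{labels}, membership in $\Gamma_{j,u}$ is therefore determined by the color in $G^*$ when $j<k$.

\step{What the sample misses}
Call a box of $\Gamma_{j,u}$ \emph{touched} if one of its sides contains a vertex of $\psi_{j-1}$. The colors in $G^*$ of edges of sizes $s',\dots,j-1$ do not depend on the marks of untouched boxes. Indeed, a value of $G$ that uses this layer comes from an edge with exactly $j$ ordinary vertices. If $s'=j-1$, at least one of them belongs to $\psi_{j-1}$. Otherwise $j=k$ and the rule is Ishigami's, so one of them belongs to $\varphi_{k-1}$.

We claim that for fixed samples, with probability at least $1-2^{-M}$ over the layers, every untouched box $P$ and every $(j-1,h)$-complex $T$ satisfy
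\begin{equation}\label{marks}
\bigl|\Prob[T\text{ in }P,\text{ all its }s'\text{-faces marked}]-\alpha^{\nu(T)}\Prob[T\text{ in }P]\bigr|\le2^{-\sqrt{\ell'}}.
\end{equation}
Here $\nu(T)$ is the number of $s'$-faces, and ``$T$ in $P$'' means that a random map is a copy of $T$ with all vertices in the sides of $P$.

Replace the mark indicators by $\alpha$ one at a time. When treating a face $e$, fix the vertices outside $e$. Let $\chi(x_e)$ indicate that $x_e$ lies in $P$ and that all faces containing $e$ have the right colors. Every other factor omits a vertex of $e$. By \eqref{box}, the error is at most $\|(1_{\rm marked}-\alpha)\chi\|_\square$. Since $\chi$ is independent of the marks of $P$, the $2^{s'}$-th power of this norm has mean at most $s'2^{-\ell'}$, as in Lemma \ref{layers}(iii).

The number of colors, and hence the number of pairs $(P,T)$, is at most $2^{M^{O(1)}}$. The maximality of $u$ gives $\ell'\ge2^{M^{1/3}/6}-1$. Markov's inequality and a union bound prove the claim.

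Now $\sum_{M>1/\zeta}4(M+1)^k2^{-M}=o(1)$. So we can fix the layers such that Lemma \ref{layers} holds and, for every choice of sizes under consideration, \eqref{marks} holds with probability at least $3/4$ over the samples. This fixes $G$. It remains to show that \eqref{labels} and \eqref{marks} together imply $\reg_{k,h}(G^*)>2\epsilon$.

\step{Typical cells}
Suppose that $\delta$ witnesses $\reg_{k,h}(G^*)\le2\epsilon$. Call a total color of index $J$ \emph{fair} if $d\ge\sqrt\epsilon/|C_J|$ and $\delta\le d/2$. A random edge is unfair with probability at most $5\sqrt\epsilon$.

Let $x\in U^r$ be a uniform point of a uniform active box $P$ of $\Gamma_{j,u}$. Each face of $x$ of size less than $j$ has at most twice the uniform law. By \eqref{critical}, with probability $1-o(1)$ the box is untouched and all these faces are fair.

In that event, let $T$ be any $(j-1,h)$-complex whose faces are colored like the faces of $x$ of the same index. Then $\Prob[T]\ge\prod(d/2)\ge2^{-M^{O(1)}}$. All copies of $T$ lie in $P$, because vertex colors determine $\ell$-bit prefixes. By \eqref{marks},
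\begin{equation}\label{fraction}
\bigl|\Prob[\text{all $s'$-faces of a random copy of $T$ are marked}]-\alpha^{\nu(T)}\bigr|\le2^{-M}.
\end{equation}

\step{The case $j<k$}
For $i\in[j+1]$ put $I_i=[j+1]\setminus\{i\}$. By \eqref{fraction}, the layer $\Gamma_{j,u}$ has density $2^{-j}+o(1)$ in the cell of $x_{I_i}$. Each $x_{I_i}$ is uniform on $U^{I_i}$. So by Markov's inequality we can choose $x$ such that, in addition, less than a fraction $2^{-j-1}$ of each of these cells is unfair. Each cell then has a fair color inside the layer and a fair color outside it.

Form a complex on $[j+1]$ whose faces of size less than $j$ are colored like those of $x$. Give $I_1,\dots,I_j$ fair colors inside the layer, and $I_{j+1}$ a fair color outside it. All faces are fair, so \eqref{count} gives a copy, which lies in $P$. Every $(j-1)$-face of $I_{j+1}$ lies in one of $I_1,\dots,I_j$ and is therefore marked. So the image of $I_{j+1}$ belongs to the layer, a contradiction.

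\step{The case $j=k$}
For $|I|=k$, let $d_I$ be the density of black in the cell of $x_I$, and let $\delta_I$ be the corresponding value of $\delta$. For typical $x$ this cell has measure at least $2^{-M^{O(1)}}$. Lemma \ref{layers}(iii) and \eqref{box} then give $d_I\ge\rho_u/2$.

The layers $\Gamma_{k,v}$ with $v\le u-2$ depend only on $\ell$-bit prefixes, so they are constant on the cell. By Lemma \ref{layers}(ii), with probability at least $7/8$ they miss all the cells of the $x_I$. By the same lemma and Markov's inequality, with probability at least $7/8$ the other layers have density at most $K_1\rho_u$ in all these cells. Thus, with probability at least $1/2$, the point $x$ is typical and
\[
\rho_u/2\le d_I\le K_1\rho_u\qquad\text{for all }I.
\]
For such $x$, let $S$ be the complete $(k,h)$-complex with black $k$-faces and with smaller faces colored like those of $x$. Let $S^-$ consist of the smaller faces. By \eqref{double}, $\alpha^{\nu(S^-)}=\eta_u^{\nu/\Delta}=(K_2\rho_u)^\nu$, which is much larger than $2^{-M}$. A copy of $S^-$ with all $s$-faces marked is a copy of $S$. Hence \eqref{fraction} and \eqref{count} give
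\[
\tfrac12(K_2\rho_u)^\nu\prod_{e\in S^-}\frac{d(S\ang e)}2\le\Prob[S]\le\max_I(d_I+\delta_I)^\nu\prod_{e\in S^-}\frac{3d(S\ang e)}2.
\]
By the choice of $K_2$, some $I$ has $d_I+\delta_I\ge2K_1\rho_u$, and so $d_I\delta_I\ge\rho_u^2/2$. The ordinary edges of index $I$ in active boxes have measure at least $2a^kp_u/3$, and $x_I$ is uniform on them. Therefore, by \eqref{cost},
\[
\sum_{|I|=k}\Ex_{y\in\Omega_I}\delta(G^*\ang y)\ge\frac{2a^kp_u}3\cdot\frac12\cdot\frac{\rho_u^2}2=\frac{a^k\Lambda\epsilon}6>2^{r+1}\epsilon.
\]
This contradicts \eqref{avg} and completes the proof of Theorem \ref{main}.\qed

\section{Remarks}
The dependence of the exponent on the pattern comes entirely from the upper inequality in \eqref{count}. If only the lower inequality is wanted, then at level $k$ one can omit the last term of \eqref{delta} and use the potential $x^2$. The proof then gives height $O(1/\epsilon)$ for both rules and all $r$ and $h$.

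Theorem \ref{main}(b) is a statement about sampling. Its proof uses the fact that a large sample reveals the prefixes of the vertices whether or not this helps. We do not know whether a recoloring designed with complete knowledge of $G$ can always achieve a smaller height than the full rule.

\end{document}
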